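\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{microtype}

\newcounter{abschnitt}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[abschnitt]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{abschnitt}

\newcommand{\heading}[1]{\par\stepcounter{abschnitt}\vspace{0.8cm}
\centerline{\large\bf \arabic{abschnitt}. #1}\nopagebreak\vspace{0.6cm}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill $\blacksquare$\par\vspace{0.3cm}}

\begin{document}

\begin{center}
{\Large\bf Monotonicity and Log-Concavity of \\[0.2cm] Integrals of Area Measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize{\noindent {\bf Abstract.} Integrating a fixed function on the sphere against the area measure of order $j$ defines a functional of degree $j$ on convex bodies in $\mathbb{R}^n$. Colesanti, Hug, and Saor\'in G\'omez proved that such a functional is monotone if it is log-concave. The converse remained open for $2\leq j\leq n-2$. We show that it fails in each of these degrees and find its sharp replacement: monotonicity in degree $i$ implies log-concavity in degree $j$ if and only if $j\leq 2i-n+1$. Along the way we determine exactly which matrices may replace a copy of the identity in Aleksandrov's mixed discriminant inequality. This yields an Aleksandrov--Fenchel inequality with a non-convex reference function which extends a recent result of Brauner and Ortega-Moreno.}
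\end{quote}

\heading{Introduction}

The area measures of a convex body are local versions of its intrinsic volumes. Many quantities of the Brunn--Minkowski theory, of valuation theory, and of geometric tomography are integrals of a fixed function against one of them (see, e.g., \textbf{\cite{Schneider}}). This article is about the relation between two basic properties of such integrals. Throughout, $n\geq3$ and $\mathcal{K}^n$ is the set of convex bodies (non-empty compact convex sets) in $\mathbb{R}^n$. For $1\leq j\leq n-1$ and $\zeta\in C(S^{n-1})$, put
\begin{equation} \label{defF}
\F_{j,\zeta}(K)=\frac1n\int_{S^{n-1}}\zeta(u)\,dS_j(K,u),\qquad K\in\mathcal{K}^n,
\end{equation}
where $S_j(K,\cdot)$ is the area measure of order $j$ of $K$. We call $\F_{j,\zeta}$ \emph{monotone} if it is increasing with respect to inclusion, and \emph{log-concave} if it is non-negative and
\begin{equation} \label{logconc}
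\F_{j,\zeta}((1-t)K+tL)\geq\F_{j,\zeta}(K)^{1-t}\F_{j,\zeta}(L)^t
\end{equation}
for all $K,L\in\mathcal{K}^n$ and $t\in(0,1)$.

If $\zeta$ is a support function, then $\F_{j,\zeta}$ is a mixed volume and has both properties. For $j=n-1$, either property forces $\zeta$ to be a support function, by results of McMullen \textbf{\cite{McMullen}} and of Colesanti, Hug, and Saor\'in G\'omez \textbf{\cite{CHS2014}}. In lower degrees there are further examples. For $\zeta\in C^2(S^{n-1})$, let $D^2\zeta(u)$ be the Hessian of the $1$-homogeneous extension of $\zeta$, restricted to $u^\perp$. A symmetric $N\times N$ matrix with eigenvalues $\lambda_1\leq\cdots\leq\lambda_N$ is called \emph{$p$-positive} if $\lambda_1+\cdots+\lambda_p\geq0$. It was proved in \textbf{\cite{CHS2014, CHS2017}} that $\F_{j,\zeta}$ is monotone precisely when $D^2\zeta$ is everywhere $(n-j)$-positive, and that for $j\geq2$ this condition is necessary for log-concavity. The problem of finding sufficient conditions was raised in \textbf{\cite{CHS2017}}.

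Recently, Brauner and Ortega-Moreno \textbf{\cite{BO}} found such a condition. They call a matrix \emph{$m$-balanced} if $\lambda_1+\cdots+\lambda_{m+1}\geq\lambda_N$ and prove, for $j\geq3$, that $\F_{j,\zeta}$ is log-concave if at every point $D^2\zeta$ is positive semidefinite or $(n-j)$-balanced. They expected that this assumption can be weakened, and left open whether $(n-j)$-positivity suffices, that is, whether monotonicity and log-concavity are equivalent. Our first main result answers this question and determines exactly how much monotonicity is needed.

\begin{satz} \label{thm1}
For $1\leq i\leq n-1$ and $2\leq j\leq n-1$, the following statements are equivalent:
\begin{itemize}
\item[\upshape(a)] $\F_{j,\zeta}$ is log-concave for every $\zeta\in C(S^{n-1})$ such that $\F_{i,\zeta}$ is monotone.
\item[\upshape(b)] $j\leq 2i-n+1$.
\end{itemize}
In particular, for every $2\leq j\leq n-2$ there is a monotone functional $\F_{j,\zeta}$ which is not log-concave.
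\end{satz}

In the range (b), we prove that $\F_{j,\zeta}^{1/j}$ is concave. In the counterexamples for $j\leq n-2$, the function $\zeta$ is smooth and even, and there are origin-symmetric bodies $K$ and $L$ such that
\begin{equation} \label{notquasi}
0\leq\F_{j,\zeta}\left(\tfrac12K+\tfrac12L\right)<\min\{\F_{j,\zeta}(K),\F_{j,\zeta}(L)\}.
\end{equation}

The positive part of Theorem \ref{thm1} is not covered by the condition from \textbf{\cite{BO}}, because $p$-positivity places no upper bound on the largest eigenvalue. Guan, Ma, Trudinger, and Zhu \textbf{\cite{GMTZ}} obtained Aleksandrov--Fenchel inequalities for functions whose Hessians lie in the G\aa rding cone of the $j$th elementary symmetric function. The closure of this cone contains the $(n-i)$-positive matrix $\mathrm{diag}(1-(n-i),1,\ldots,1)$ only if $j(n-i)\leq n-1$. For $i=n-2$, for example, this means $j\leq(n-1)/2$, whereas the sharp range is $j\leq n-3$.

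As in the classical theory, we deduce log-concavity from a quadratic inequality. To state it, let $1\leq m\leq N-1$, let $Z$ be a symmetric matrix with eigenvalues $\lambda_1\leq\cdots\leq\lambda_N$, and put $s=\lambda_1+\cdots+\lambda_{m+1}$. We call $Z$ \emph{$m$-admissible} if it is $m$-positive and either $\lambda_N\leq s$, or $\lambda_N>s$ and
\begin{equation} \label{admissible}
\sum_{r=1}^{m+1}\frac{\lambda_r(s-\lambda_r)}{\lambda_N+s-2\lambda_r}\geq0.
\end{equation}
In the second case all denominators are positive. Positive semidefinite matrices and $m$-balanced matrices are $m$-admissible. The matrices $\mathrm{diag}(-1,1,1,1,t)$, $t>2$, are $3$-admissible and belong to neither class. We write $V$ for the mixed volume, extended to functions as in Section 2, $B$ for the Euclidean unit ball, and $B[r]$ for $r$ copies of $B$.

\begin{satz} \label{thm2}
Let $3\leq j\leq n-1$ and let $\zeta\in C^2(S^{n-1})$ be such that $D^2\zeta(u)$ is $(n-j)$-admissible for every $u\in S^{n-1}$. For $K_1,\ldots,K_{j-2}\in\mathcal{K}^n$, put
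\[
\varphi(K,L)=V(K,L,K_1,\ldots,K_{j-2},\zeta,B[n-j-1]).
\]
Then $\varphi$ is non-negative and, for all $K,L\in\mathcal{K}^n$,
\begin{equation} \label{AF}
\varphi(K,L)^2\geq\varphi(K,K)\varphi(L,L).
\end{equation}
Moreover, $\F_{j,\zeta}^{1/j}$ is concave on $\mathcal{K}^n$.
\end{satz}

Theorem \ref{thm2} contains the Aleksandrov--Fenchel inequality of \textbf{\cite{BO}}. When $n\geq4$, neither result extends to $j=2$. Indeed, for matrices of size $n-1$, being $(n-2)$-positive, $(n-2)$-balanced, and $(n-2)$-admissible are the same condition, and Theorem \ref{thm1} applies. For other extensions of the Aleksandrov--Fenchel inequality beyond mixed volumes of convex bodies, see \textbf{\cite{AW, BOS, RSW}}.

Our third result shows that admissibility is the exact condition under which the corresponding inequality for the mixed discriminant $\D$ holds. Its sufficiency is due to Aleksandrov \textbf{\cite{Aleksandrov}} for positive semidefinite $Z$ and to Brauner and Ortega-Moreno \textbf{\cite{BO}} for balanced $Z$.

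\begin{satz} \label{thm3}
Let $m\geq1$, $N\geq m+2$, and let $Z$ be an $m$-positive $N\times N$ matrix. The inequality
\begin{equation} \label{MD}
\begin{split}
\D(X,Y,\mathbf{C},Z,I[m-1])^2\geq{}&\D(X,X,\mathbf{C},Z,I[m-1])\\
&{}\cdot\D(Y,Y,\mathbf{C},Z,I[m-1])
\end{split}
\end{equation}
holds for all positive semidefinite $X,Y$ and all $(N-m-2)$-tuples $\mathbf{C}$ of positive semidefinite matrices if and only if $Z$ is $m$-admissible. In this case, $X$ may be an arbitrary symmetric matrix.
\end{satz}

Our starting point is the idea by which Brauner, Ortega-Moreno, and Schuster \textbf{\cite{BOS}} treated averages of mixed volumes with reference disks. Bilinear forms satisfying the reverse Cauchy--Schwarz inequality can be added, provided that suitable test vectors exhibit one hyperplane on which all of them are negative semidefinite. We use this idea in both directions. In the proof of Theorem \ref{thm3}, common hyperplanes allow us to assemble a reference matrix from matrices of rank one, which reduces the problem to $N=m+2$. A reduction of the same kind was used for log-concave polynomials by Anari, Liu, Oveis Gharan, and Vinzant \textbf{\cite{ALOV}} (see also \textbf{\cite{BH}}). For $N=m+2$, an eigenprojection of $Z$ serves as test vector and gives a hyperplane which does not depend on $\lambda_N$. In the counterexamples, a segment plays the same role. It singles out a hyperplane on which a whole pencil of forms would have to be negative semidefinite, and we construct a function for which this is impossible.

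Theorem \ref{thm2} follows from Theorem \ref{thm3} by the Bochner method of Shenfeld and van Handel \textbf{\cite{SvH}}, applied as in \textbf{\cite{BO}}. This step requires $j\geq3$. To prove Theorem \ref{thm1} also for $j=2$, we extend $\zeta$ to a sphere of one dimension higher, using the mean section bodies of Goodey and Weil.

\heading{Background material}

We collect here the facts about mixed volumes, mixed discriminants, and mean section bodies on which the proofs rely. Our general references are the books by Schneider \textbf{\cite{Schneider}} and by Horn and Johnson \textbf{\cite{HJ}}.

\vspace{0.2cm}

The mixed discriminant $\D$ is the symmetric $N$-linear form on real symmetric $N\times N$ matrices with $\D(A[N])=\det A$. It is non-negative on positive semidefinite matrices, positive on positive definite ones, and $\D(A,I[N-1])=\frac1N\tr A$. For a subspace $E$, let $A|_E$ denote the restriction to $E$ of the quadratic form of $A$. For every unit vector $\xi$,
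\begin{equation} \label{rankone}
\D(\xi\otimes\xi,A_2,\ldots,A_N)=\frac1N\,\D(A_2|_{\xi^\perp},\ldots,A_N|_{\xi^\perp}).
\end{equation}
Eigenvalues are always listed in increasing order. By Cauchy's interlacing theorem, the $r$th eigenvalue of $A|_E$ is at least that of $A$, while the largest eigenvalue of $A|_E$ is at most that of $A$. By Weyl's inequalities, each eigenvalue is a monotone function of the matrix and is $1$-Lipschitz for the operator norm $\|\cdot\|$. Note that $p$-positivity implies $(p+1)$-positivity.

\vspace{0.2cm}

We write $h(K,\cdot)$ for the support function of $K\in\mathcal{K}^n$, so that $h(B,\cdot)=1$ on $S^{n-1}$. In terms of the covariant Hessian on the sphere, $D^2f=\nabla_S^2f+fI$. A body is of class $C^\infty_+$ if its support function $h$ is smooth and $D^2h$ is positive definite. Every such $h$ is a support function, and these bodies are dense in $\mathcal{K}^n$ in the Hausdorff metric. We identify bodies with their support functions in mixed volumes and extend $V$ multilinearly to differences of support functions. These include all functions of class $C^2$, for which
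\begin{equation} \label{Vdisc}
V(f_0,f_1,\ldots,f_{n-1})=\frac1n\int_{S^{n-1}}f_0\,\D(D^2f_1,\ldots,D^2f_{n-1})\,du.
\end{equation}
One argument is allowed to be merely continuous, by means of the formula
\[
V(\zeta,K_1,\ldots,K_{n-1})=\frac1n\int_{S^{n-1}}\zeta(u)\,dS(K_1,\ldots,K_{n-1},u),
\]
where $S$ is the mixed area measure. This expression vanishes for linear $\zeta$, and it is jointly continuous in the bodies and in $\zeta\in C(S^{n-1})$. In this notation,
\[
\F_{j,\zeta}(K)=V(K[j],\zeta,B[n-j-1]).
\]
If $E$ is a subspace of dimension $d$ and $A_1,\ldots,A_{n-d}$ are convex bodies in $E^\perp$, then, by \textbf{\cite[\textnormal{Theorem 5.3.1}]{Schneider}} and linearity,
\begin{equation} \label{projection}
\binom nd V(f_1,\ldots,f_d,A_1,\ldots,A_{n-d})
=V^E(f_1,\ldots,f_d)\,V^{E^\perp}(A_1,\ldots,A_{n-d}).
\end{equation}
Here $V^E$ is the mixed volume in $E$, applied to the restrictions of the functions to $S^{n-1}\cap E$.

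We will use the results of Colesanti, Hug, and Saor\'in G\'omez in the following form.

\begin{theorem} {\bf (\cite{CHS2014, CHS2017})} \label{thm:CHS}
Let $1\leq j\leq n-1$ and $\zeta\in C^2(S^{n-1})$. Then $\F_{j,\zeta}$ is monotone if and only if $D^2\zeta(u)$ is $(n-j)$-positive for all $u\in S^{n-1}$. If $j\geq2$ and $\F_{j,\zeta}$ is log-concave, then it is monotone.
\end{theorem}

If $\zeta$ is continuous and $\F_{j,\zeta}$ is monotone, then $\zeta$ is a uniform limit of smooth functions with the same property. To see this, average the rotations of $\zeta$ against a smooth non-negative approximate identity on $\mathrm{SO}(n)$.

\vspace{0.2cm}

Finally, for $2\leq k\leq n-1$, the \emph{mean section body} $\mathrm{M}_kK$ is defined by
\[
h(\mathrm{M}_kK,u)=\int h(K\cap F,u)\,dF.
\]
The integration is over the affine $k$-planes $F$ meeting $K$, with respect to a motion invariant measure. The map $\mathrm{M}_k$ is continuous on $\mathcal{K}^n$. Goodey and Weil expressed it in terms of the function $g_k\in C^\infty(-1,1)$ of Berg \textbf{\cite{Berg}}, which is the Green function of $\Delta_S+k-1$ on $S^{k-1}$. We only need to know that $g_k$ does not depend on $n$ and that, for some constant $C$,
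\begin{equation} \label{bergbound}
|g_k(t)|\leq C(1-|t|)^{-(k-2)/2}.
\end{equation}
For $t=u\cdot v$, the right-hand side is an integrable function of $u\in S^{n-1}$. Let $C_{\mathrm{o}}^\infty(S^{n-1})$ be the space of smooth functions orthogonal to all linear functions.

\begin{theorem} {\bf (\cite{GW, BPSW})} \label{thm:GW}
Let $2\leq k\leq n-1$.
\begin{itemize}
\item[\upshape(a)] There is a constant $c_{n,k}>0$ such that, for every $K$ of class $C^\infty_+$,
\[
u\mapsto h(\mathrm{M}_kK,u)-c_{n,k}\int_{S^{n-1}}g_k(u\cdot v)\,dS_{n+1-k}(K,v)
\]
is the restriction to $S^{n-1}$ of a linear function.
\item[\upshape(b)] The integral transform with kernel $g_k(u\cdot v)$ maps $C_{\mathrm{o}}^\infty(S^{n-1})$ bijectively onto itself.
\end{itemize}
\end{theorem}

\heading{Auxiliary results}

We call a symmetric bilinear form $Q$ on a real vector space \emph{hyperbolic} if there is no two-dimensional subspace on which it is positive definite. By Sylvester's criterion, this is equivalent to
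\begin{equation} \label{revCS}
Q(x,y)^2\geq Q(x,x)Q(y,y)\qquad\mbox{whenever }Q(y,y)\geq0.
\end{equation}
Hyperbolicity is preserved under pointwise limits and under composition with linear maps. A form which is negative semidefinite on a hyperplane is hyperbolic. The first lemma is the principle from \textbf{\cite{BOS}} described in the introduction, in a version which allows test vectors with $Q(w,w)=0$.

\begin{lem} \label{lem:common}
Let $Q$ be hyperbolic and let $w$ satisfy $Q(w,w)\geq0$ and $Q(w,\cdot)\neq0$. Then $Q$ is negative semidefinite on the kernel of $Q(w,\cdot)$. Consequently, if $Q_1,Q_2$ are hyperbolic and there exist $w_1,w_2$ such that
\[
Q_1(w_1,w_1)\geq0,\qquad Q_2(w_2,w_2)\geq0,\qquad Q_1(w_1,\cdot)=Q_2(w_2,\cdot)\neq0,
\]
then $Q_1+tQ_2$ is hyperbolic for every $t\geq0$.
\end{lem}

\noindent {\it Proof.} Suppose that $Q(w,x)=0$ and $Q(x,x)>0$. Choose $y$ with $Q(w,y)>0$. The Gram determinant of $x$ and $w+\varepsilon y$ equals
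\[
Q(x,x)\bigl(Q(w,w)+2\varepsilon Q(w,y)\bigr)+O(\varepsilon^2).
\]
This is positive for small $\varepsilon>0$, which contradicts (\ref{revCS}). In the second statement, $Q_1$ and $Q_2$ are therefore negative semidefinite on the same hyperplane, and so is $Q_1+tQ_2$. \eop

The following estimate will provide the required sign conditions.

\begin{lem} \label{lem:positive}
Let $1\leq m\leq N-1$ and let $\delta$ be the mean of the $m$ smallest eigenvalues of a symmetric $N\times N$ matrix $Z$. For every $(N-m)$-tuple $\mathbf{C}$ of positive semidefinite matrices,
\[
\D(\mathbf{C},Z,I[m-1])\geq\delta\,\D(\mathbf{C},I[m]).
\]
\end{lem}

\noindent {\it Proof.} By multilinearity, we may assume that the matrices in $\mathbf{C}$ have rank one. Repeated use of (\ref{rankone}) then gives a number $c\geq0$ and a subspace $E$ of dimension $m$ such that $\D(\mathbf{C},A,I[m-1])=c\tr(A|_E)$ for every symmetric $A$. By interlacing, $\tr(Z|_E)\geq\delta\tr(I|_E)$. \eop

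In particular, if $D^2\zeta$ is everywhere $(n-j)$-positive, then
\begin{equation} \label{nonneg}
V(K_1,\ldots,K_j,\zeta,B[n-j-1])\geq0,\qquad K_1,\ldots,K_j\in\mathcal{K}^n.
\end{equation}
For bodies of class $C^\infty_+$ containing the origin, this follows from (\ref{Vdisc}) with $f_0=h(K_1,\cdot)$. The general case follows by translation and approximation.

\vspace{0.2cm}

We turn to properties of admissible matrices. For $\lambda\in\mathbb{R}^{m+1}$, write
\[
s=\lambda_1+\cdots+\lambda_{m+1},\qquad b_r=s-\lambda_r,\qquad\mbox{so that}\quad b_1+\cdots+b_{m+1}=ms.
\]
If all $b_r$ are non-negative and $\gamma>0$, we put
\[
G(\lambda,\gamma)=\sum_{r=1}^{m+1}\frac{\lambda_rb_r}{b_r+\gamma}.
\]
Since $s+\gamma=\lambda_r+(b_r+\gamma)$, we have the two identities
\begin{eqnarray}
G(\lambda,\gamma)&=&(s+\gamma)\sum_{r=1}^{m+1}\frac{b_r}{b_r+\gamma}-ms, \label{G1}\\
(s+\gamma)\,G(\lambda,\gamma)&=&s^2-|\lambda|^2+\sum_{r=1}^{m+1}\frac{\lambda_r^2b_r}{b_r+\gamma}. \label{G2}
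\end{eqnarray}
For a symmetric matrix $Z$ of size $N\geq m+1$, let $\lambda(Z)\in\mathbb{R}^{m+1}$ be the vector of its $m+1$ smallest eigenvalues and let $\gamma(Z)=(\lambda_N-s)/2$. Then $Z$ is $m$-positive if and only if all $b_r$ are non-negative. In this case it is $m$-admissible if and only if $\gamma(Z)\leq0$ or $G(\lambda(Z),\gamma(Z))\geq0$.

\begin{lem} \label{lem:monotone}
Let $Z$ and $Z'$ be symmetric matrices of possibly different sizes, both at least $m+1$. Suppose that $\lambda(Z')\geq\lambda(Z)$ in each coordinate and $\gamma(Z')\leq\gamma(Z)$. If $Z$ is $m$-admissible, then so is $Z'$.
\end{lem}

\noindent {\it Proof.} Clearly, $Z'$ is $m$-positive, and we may assume that $\gamma=\gamma(Z')>0$. The right-hand side of (\ref{G2}) is non-increasing in $\gamma$, so $G(\lambda(Z),\gamma)\geq0$. It remains to show that $G(\cdot,\gamma)$ stays non-negative when one coordinate $\lambda_l$ is increased. Put
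\[
y=\frac{\gamma}{s+\gamma},\qquad y_r=\frac{\gamma}{b_r+\gamma}\in(0,1],\qquad g=1+my-\sum_{r=1}^{m+1}y_r.
\]
By (\ref{G1}), $G=(s+\gamma)g$. When $\lambda_l$ grows at unit speed, so do $s$ and the numbers $b_r$ with $r\neq l$, while $b_l$ is constant. Hence,
\[
\gamma\,\frac{\partial g}{\partial\lambda_l}=\sum_{r\neq l}y_r^2-my^2.
\]
Wherever $g<0$, we have $\sum_{r\neq l}y_r=my+(1-y_l)-g>my$, and this derivative is positive by the Cauchy--Schwarz inequality. Thus $g$ cannot pass from a non-negative to a negative value. \eop

\begin{koro} \label{cor:stable}
Let $Z$ be $m$-admissible.
\begin{itemize}
\item[\upshape(a)] If $\dim E\geq m+1$, then $Z|_E$ is $m$-admissible.
\item[\upshape(b)] If $\varepsilon>0$ and $\|Z'-Z-\varepsilon I\|\leq\varepsilon/3$, then $Z'$ is $m$-admissible and the sum of its $m$ smallest eigenvalues is positive.
\end{itemize}
\end{koro}

\noindent {\it Proof.} Part (a) follows from Lemma \ref{lem:monotone} and interlacing. In (b), each eigenvalue increases by an amount between $2\varepsilon/3$ and $4\varepsilon/3$. Since $m+1\geq2$, this gives $\gamma(Z')\leq\gamma(Z)$, and Lemma \ref{lem:monotone} applies again. \eop

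The next lemma is the source of the factor $2$ in Theorem \ref{thm1}.

\begin{lem} \label{lem:half}
If $2p\leq m+1\leq N$, then every $p$-positive $N\times N$ matrix $Z$ is $m$-admissible.
\end{lem}

\noindent {\it Proof.} The convex cone $\Gamma=\{x\in\mathbb{R}^{m+1}:|x|\leq x_1+\cdots+x_{m+1}\}$ contains the standard basis vectors $e_r$ and their sum $\mathbf{1}$. It also contains $\mathbf{1}-pe_r$, because $m+1-p>0$ and
\[
(m+1-p)^2-|\mathbf{1}-pe_r|^2=m(m+1-2p)\geq0.
\]
All coefficients in the decomposition
\[
\lambda(Z)=\frac{\lambda_1+\cdots+\lambda_p}{p}\,\mathbf{1}+\sum_{r=1}^p\frac{\lambda_p-\lambda_r}{p}\,(\mathbf{1}-pe_r)+\sum_{r=p+1}^{m+1}(\lambda_r-\lambda_p)\,e_r
\]
are non-negative. Hence $|\lambda(Z)|\leq s$. This shows that all $b_r$ are non-negative and, by (\ref{G2}), that $G(\lambda(Z),\gamma)\geq0$ for every $\gamma>0$. \eop

Our last auxiliary result is needed only for the case $j=2$ of Theorem \ref{thm1}. We regard $\mathbb{R}^n$ as the hyperplane $e_{n+1}^\perp$ in $\mathbb{R}^{n+1}$ and denote by $\pi$ the orthogonal projection onto it.

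\begin{lem} \label{lem:extension}
Let $2\leq i\leq n-1$ and let $\zeta\in C^\infty(S^{n-1})$ be such that $\F_{i,\zeta}$ is monotone. Then $\zeta$ has an extension $\tilde\zeta\in C(S^n)$ such that $\F_{i+1,\tilde\zeta}$ is monotone on $\mathcal{K}^{n+1}$.
\end{lem}

\noindent {\it Proof.} Linear functions extend linearly and do not affect the functionals, so we may assume that $\zeta\in C_{\mathrm{o}}^\infty(S^{n-1})$. Put $k=n+1-i$. By Theorem \ref{thm:GW}~(b), there is $\psi\in C_{\mathrm{o}}^\infty(S^{n-1})$ such that
\[
\tilde\zeta(v)=\int_{S^{n-1}}g_k(u\cdot v)\psi(u)\,du,\qquad v\in S^n,
\]
agrees with $\zeta$ on $S^{n-1}$. If $\pi v=\rho\,\vartheta e_1$ with $\rho\in[0,1]$ and $\vartheta\in\mathrm{SO}(n)$, then $\tilde\zeta(v)=\int g_k(\rho\,u\cdot e_1)\psi(\vartheta u)\,du$. Thus $\tilde\zeta$ is continuous, by (\ref{bergbound}) and dominated convergence.

In what follows, $c$ stands for positive constants depending only on $n$ and $i$. We apply Theorem \ref{thm:GW}~(a) in dimensions $n$ and $n+1$, with the same $k$. Since $\psi$ is orthogonal to linear functions, Fubini's theorem gives
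\begin{equation} \label{FM}
\begin{split}
\F_{i,\zeta}(L)&=c\int_{S^{n-1}}h(\mathrm{M}_kL,u)\psi(u)\,du,\qquad L\in\mathcal{K}^n,\\
\F_{i+1,\tilde\zeta}(K)&=c\int_{S^{n-1}}h(\mathrm{M}_kK,u)\psi(u)\,du,\qquad K\in\mathcal{K}^{n+1},
\end{split}
\end{equation}
first for bodies of class $C^\infty_+$ and then, by continuity, in general. Here the mean section bodies are formed in $\mathbb{R}^n$ and $\mathbb{R}^{n+1}$, respectively.

Let $A$ be an $i\times(n+1)$ matrix with independent standard Gaussian entries, and agree that empty sets contribute zero to all integrals. Then
\begin{equation} \label{gauss}
h(\mathrm{M}_kK,u)=c\,\mathbb{E}\int_{\mathbb{R}^i}h(K\cap A^{-1}(y),u)\,dy.
\end{equation}
Indeed, the substitution $y=Ax$, $x\in(\ker A)^\perp$, has Jacobian $(\det AA^{\mathsf{T}})^{1/2}$, and the distribution of $\ker A$, weighted by this factor, is rotation invariant. The same formula holds in $\mathbb{R}^n$, with a Gaussian $(i-1)\times n$ matrix $A_0$.

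The integral in (\ref{gauss}) does not change if $A$ is multiplied from the left by an orthogonal matrix. We choose this matrix as a measurable function of the last column of $A$, so that this column becomes a multiple of $e_1$. The first $n$ columns are then still standard Gaussian and independent of the last one. We may therefore assume in (\ref{gauss}) that $Ax=(z\cdot x,A_0\pi x)$, where $z\in\mathbb{R}^{n+1}$ is a random vector independent of $A_0$. Put
\[
K_{z,t}=\pi\{x\in K:z\cdot x=t\}\subseteq\mathbb{R}^n.
\]
For $u\in S^{n-1}$ and $y=(t,y_0)$, we have $h(K\cap A^{-1}(y),u)=h(K_{z,t}\cap A_0^{-1}(y_0),u)$. We integrate over $y_0$ and $A_0$ first and use (\ref{FM}) to obtain
\[
\F_{i+1,\tilde\zeta}(K)=c\,\mathbb{E}\int_{\mathbb{R}}\F_{i,\zeta}(K_{z,t})\,dt.
\]
The functional $\F_{i,\zeta}$ is monotone and vanishes on points, so it is non-negative. Hence the right-hand side is monotone in $K$. \eop

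\heading{Proof of Theorem 3}

We begin with the case in which the tuple $\mathbf{C}$ is empty.

\begin{prop} \label{prop:quadratic}
Let $N=m+2$ and let $Z$ be an $m$-positive $N\times N$ matrix. The form $Q(X,Y)=\D(X,Y,Z,I[m-1])$ on the space of symmetric matrices is hyperbolic if and only if $Z$ is $m$-admissible.
\end{prop}

\noindent {\it Proof.} We may assume that $Z=\mathrm{diag}(\lambda_1,\ldots,\lambda_N)$. Put $\gamma=\gamma(Z)$ and $c_r=\frac12\tr Z-\lambda_r$. Then $c_1\geq\cdots\geq c_N$ and
\[
c_N=-\gamma,\qquad c_r=b_r+\gamma,\quad 1\leq r\leq m+1.
\]
For $r\neq l$, the number $c_r+c_l$ is the sum of the $m$ eigenvalues with indices different from $r$ and $l$, so it is non-negative. Computing the coefficient of $\alpha^2\beta$ in $\det(\alpha X+\beta Z+I)$, we find that $Q(X,X)$ is a fixed positive multiple of
\[
\sum_{r<l}(c_r+c_l)(x_{rr}x_{ll}-x_{rl}^2).
\]
The off-diagonal entries contribute a non-positive amount. The diagonal entries $x_r=x_{rr}$ contribute
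\[
q(x,x)=\sum_{r<l}(c_r+c_l)x_rx_l=\Bigl(\sum_{r=1}^Nx_r\Bigr)\Bigl(\sum_{r=1}^Nc_rx_r\Bigr)-\sum_{r=1}^Nc_rx_r^2.
\]
Thus $Q$ is hyperbolic if $q$ is negative semidefinite on a hyperplane, and $q$ is hyperbolic if $Q$ is.

If $\gamma\leq0$, then all $c_r$ are non-negative and $q$ is negative semidefinite on $\{x_1+\cdots+x_N=0\}$. If $\gamma>0$ and all $b_r$ vanish, then $q(x,x)=2\gamma\sum_{r<l<N}x_rx_l$ is non-positive on $\{x_1+\cdots+x_{N-1}=0\}$. In both cases $Q$ is hyperbolic and $Z$ is $m$-admissible.

Suppose from now on that $\gamma>0$ and that some $b_r$ is positive. All remaining sums run over $1\leq r\leq m+1$. We use the test vector $e_N$, for which
\[
q(e_N,e_N)=0,\qquad q(e_N,x)=\frac12\sum b_rx_r.
\]
By Lemma \ref{lem:common}, $Q$ is hyperbolic if and only if $q$ is negative semidefinite on $H=\{x:\sum b_rx_r=0\}$. On $H$, the terms of $q$ containing $x_N$ cancel and $\sum c_rx_r=\gamma\sum x_r$. We therefore drop the last coordinate and endow $\mathbb{R}^{m+1}$ with the inner product $\langle x,y\rangle=\sum c_rx_ry_r$. Then $H$ becomes the orthogonal complement of the vector $w$ with coordinates $b_r/c_r$, and
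\[
q(x,x)=\gamma^{-1}\langle x,\mathbf{1}\rangle^2-\langle x,x\rangle,\qquad x\in H.
\]
This is non-positive on $H$ if and only if the projection of $\mathbf{1}$ onto $H$ has squared norm at most $\gamma$, that is,
\begin{equation} \label{projnorm}
\langle\mathbf{1},\mathbf{1}\rangle-\frac{\langle\mathbf{1},w\rangle^2}{\langle w,w\rangle}\leq\gamma.
\end{equation}
With $\sigma=\sum b_r/c_r$, we have
\[
\langle\mathbf{1},\mathbf{1}\rangle=ms+(m+1)\gamma,\qquad\langle\mathbf{1},w\rangle=ms,\qquad\langle w,w\rangle=ms-\gamma\sigma>0.
\]
Hence (\ref{projnorm}) reads $(s+\gamma)(ms-\gamma\sigma)\leq ms^2$, or equivalently $(s+\gamma)\sigma\geq ms$. By (\ref{G1}), this says that $Z$ is $m$-admissible. \eop

\noindent {\it Proof of Theorem \ref{thm3}.} We fix $m$ and show by induction on $N\geq m+2$ that the form
\begin{equation} \label{formMD}
(X,Y)\mapsto\D(X,Y,\mathbf{C},Z,I[m-1])
\end{equation}
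is hyperbolic for every $m$-admissible $Z$ and every tuple $\mathbf{C}=(C_1,\ldots,C_{N-m-2})$ of positive semidefinite matrices. In view of Lemma \ref{lem:positive} and (\ref{revCS}), this yields (\ref{MD}) for symmetric $X$ and positive semidefinite $Y$.

The case $N=m+2$ is Proposition \ref{prop:quadratic}. Let $N\geq m+3$. By Corollary \ref{cor:stable}~(b) and a passage to the limit, we may assume that the matrices in $\mathbf{C}$ are positive definite and that the $m$ smallest eigenvalues of $Z$ have a positive sum. Consider the symmetric trilinear form
\[
T(X,Y,W)=\D(X,Y,W,C_2,\ldots,C_{N-m-2},Z,I[m-1]).
\]
By Lemma \ref{lem:positive}, it is non-negative on positive semidefinite matrices. Write $C_1=t_1P_1+\cdots+t_NP_N$, where $t_r>0$ and $P_r=\xi_r\otimes\xi_r$ for an orthonormal basis $\xi_1,\ldots,\xi_N$. By (\ref{rankone}), Corollary \ref{cor:stable}~(a), and the induction hypothesis, each of the forms $T(\cdot,\cdot,P_r)$ is hyperbolic.

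We add these forms one at a time. Put $W_r=t_1P_1+\cdots+t_rP_r$ and suppose that $Q_1=T(\cdot,\cdot,W_r)$ is hyperbolic for some $1\leq r<N$. For $Q_2=T(\cdot,\cdot,P_{r+1})$, the symmetry of $T$ gives
\[
Q_1(P_{r+1},\cdot)=T(P_{r+1},W_r,\cdot)=Q_2(W_r,\cdot).
\]
This functional is not zero, since Lemma \ref{lem:positive} and (\ref{rankone}) show that
\[
T(P_{r+1},W_r,I)\geq t_1T(P_{r+1},P_1,I)>0.
\]
Moreover, $Q_1(P_{r+1},P_{r+1})\geq0$ and $Q_2(W_r,W_r)\geq0$. By Lemma \ref{lem:common}, the form $T(\cdot,\cdot,W_{r+1})=Q_1+t_{r+1}Q_2$ is hyperbolic. Since $W_N=C_1$, the induction is complete.

Conversely, suppose that (\ref{MD}) holds for all positive semidefinite arguments. We may assume that $Z$ is diagonal and that $\lambda_N>s$. Take for $\mathbf{C}$ the matrices $e_r\otimes e_r$ with $m+2\leq r\leq N-1$. By (\ref{rankone}), the form $Q$ from Proposition \ref{prop:quadratic} belonging to
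\[
Z_0=\mathrm{diag}(\lambda_1,\ldots,\lambda_{m+1},\lambda_N)
\]
satisfies $Q(X,Y)^2\geq Q(X,X)Q(Y,Y)$ for positive semidefinite $X,Y$. Applying this to $I+tX$ and $I$ with small $t>0$, we obtain $Q(X,I)^2\geq Q(X,X)Q(I,I)$ for every symmetric $X$. Since $s\geq0$, we have $Q(I,I)=(s+\lambda_N)/(m+2)>0$. Thus $Q$ is negative semidefinite on the kernel of $Q(I,\cdot)$. By Proposition \ref{prop:quadratic}, $Z_0$ is $m$-admissible, and hence so is $Z$. \eop

\heading{Proof of Theorem 2}

The passage from the pointwise to the global inequality follows \textbf{\cite{SvH}} and \textbf{\cite{BO}}. Corollary \ref{cor:stable} supplies the approximation by smooth functions that it requires.

\vspace{0.3cm}

\noindent {\it Proof of Theorem \ref{thm2}.} Put $m=n-j$. The non-negativity of $\varphi$ is (\ref{nonneg}). For $\varepsilon>0$, every smooth function sufficiently close to $\zeta+\varepsilon$ in $C^2(S^{n-1})$ satisfies the hypothesis of the theorem, by Corollary \ref{cor:stable}~(b). In proving (\ref{AF}), we may thus assume that $\zeta$ is smooth and that the $m$ smallest eigenvalues of $D^2\zeta$ have a positive sum everywhere. We may also assume that all bodies are of class $C^\infty_+$ and that $h=h(K_1,\cdot)$ is positive.

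For $f,g\in C^\infty(S^{n-1})$, define a function on the sphere by
\[
[f,g]=\D\bigl(D^2f,D^2g,D^2h(K_2,\cdot),\ldots,D^2h(K_{j-2},\cdot),D^2\zeta,I[m-1]\bigr).
\]
By (\ref{Vdisc}) and the symmetry of $V$, the bilinear extension of $\varphi$ satisfies
\begin{equation} \label{twoways}
\varphi(f,g)=\frac1n\int_{S^{n-1}}f\,[g,h]\,du=\frac1n\int_{S^{n-1}}h\,[f,g]\,du.
\end{equation}
By Lemma \ref{lem:positive}, $[h,h]>0$. We can therefore define
\[
\mathcal{A}f=\frac{h\,[f,h]}{[h,h]},\qquad d\mu=\frac{[h,h]}{nh}\,du.
\]
Then $\varphi(f,g)=\langle f,\mathcal{A}g\rangle_{L^2(\mu)}$, so $\mathcal{A}$ is symmetric. It is also elliptic. Indeed, replacing $D^2f$ in $[f,h]$ by $\xi\otimes\xi$, $\xi\neq0$, gives a positive number, by Lemma \ref{lem:positive} and (\ref{rankone}). Consequently, $L^2(\mu)$ has an orthonormal basis of smooth eigenfunctions of $\mathcal{A}$, and the largest eigenvalue is simple and has a positive eigenfunction. Since $\mathcal{A}h=h$ and $h>0$, this eigenvalue is $1$.

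As $j\geq3$, Theorem \ref{thm3} applies with $N=n-1\geq m+2$ and gives $[f,h]^2\geq[f,f][h,h]$. Together with (\ref{twoways}), this yields
\[
\langle\mathcal{A}f,\mathcal{A}f\rangle_{L^2(\mu)}=\frac1n\int_{S^{n-1}}\frac{h\,[f,h]^2}{[h,h]}\,du\geq\varphi(f,f)=\langle f,\mathcal{A}f\rangle_{L^2(\mu)}.
\]
Hence $\mathcal{A}$ has no eigenvalue in $(0,1)$, and $\varphi$ is negative semidefinite on the orthogonal complement of $h$. Now (\ref{AF}) follows from (\ref{revCS}).

For the last assertion, we may assume by continuity that $K$ and $L$ have interior points, and we may replace $\zeta$ by $\zeta+\varepsilon$. By (\ref{nonneg}), the numbers
\[
a_r=V(K[j-r],L[r],\zeta,B[m-1]),\qquad 0\leq r\leq j,
\]
are then positive. By (\ref{AF}), they form a log-concave sequence. Therefore,
\[
\F_{j,\zeta}(K+L)=\sum_{r=0}^j\binom jr a_r\geq\sum_{r=0}^j\binom jr a_0^{1-r/j}a_j^{r/j}=\bigl(a_0^{1/j}+a_j^{1/j}\bigr)^j.
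\]
Since $\F_{j,\zeta}$ is homogeneous of degree $j$, its $j$th root is concave. \eop

\heading{Proof of Theorem 1}

Throughout this section, $m=n-j$. Condition (b) of Theorem \ref{thm1} then reads
\begin{equation} \label{condb}
2(n-i)\leq m+1.
\end{equation}

\vspace{0.2cm}

\noindent {\it Proof that (b) implies (a).} Let $\F_{i,\zeta}$ be monotone and suppose first that $j\geq3$. If $\zeta$ is smooth, then $D^2\zeta$ is $(n-i)$-positive by Theorem \ref{thm:CHS}. By (\ref{condb}) and Lemma \ref{lem:half}, it is $m$-admissible, so all conclusions of Theorem \ref{thm2} hold. They extend to continuous $\zeta$ by the approximation described after Theorem \ref{thm:CHS}. In particular, $\F_{j,\zeta}^{1/j}$ is concave, and (\ref{logconc}) follows from the inequality of arithmetic and geometric means.

Now let $j=2$, so that $2i\geq n+1$ and $i\geq2$. Again we may assume that $\zeta$ is smooth. Let $\tilde\zeta$ be the extension from Lemma \ref{lem:extension}. Since
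\[
3\leq2(i+1)-(n+1)+1,
\]
the case already proved applies to $\tilde\zeta$ in dimension $n+1$ and degree $3$. We take the segment $[0,e_{n+1}]$ as the reference body $K_1$. For $K,L\subseteq\mathbb{R}^n$, formula (\ref{projection}) shows that the resulting form is a positive multiple of
\[
\varphi(K,L)=V(K,L,\zeta,B[n-3]).
\]
Thus $\varphi$ is non-negative and satisfies (\ref{AF}). Expanding $\F_{2,\zeta}(K+L)=\varphi(K+L,K+L)$, we conclude that $\F_{2,\zeta}^{1/2}$ is concave. \eop

\noindent {\it Proof that (a) implies (b).} Suppose that (\ref{condb}) fails and put
\[
\beta=\frac{2m+3}{4},\qquad\mbox{so that}\quad\frac{m+1}2<\beta<\frac{m+2}2\leq n-i.
\]
We will use a regularized spherical version of a Riesz kernel. Such kernels are the model functions in the theory of $p$-convexity of Harvey and Lawson \textbf{\cite{HL}}. For $0<\rho<1$ and $|t|\leq1$, put
\[
a(t)=(1-\rho t^2)^{-\beta/2},\qquad\theta(t)=\frac{\beta\rho(1-t^2)}{1-\rho t^2}\in[0,\beta].
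\]
Let $\bar\eta$ be the smooth even function on $[-1,1]$ given by
\[
\bar\eta(0)=1,\qquad\bar\eta''(t)=-\beta\rho\,(1-\rho t^2)^{-\beta/2-1}.
\]
Differentiation shows that $\bar\eta(t)-t\bar\eta'(t)=a(t)$. Fix $\bar e\in S^{n-1}$ and let $\eta(u)=\bar\eta(u\cdot\bar e)$. With $t=u\cdot\bar e$, we have
\begin{equation} \label{hesseta}
D^2\eta(u)=a(t)I+\bar\eta''(t)\,(\bar e-tu)\otimes(\bar e-tu).
\end{equation}
One eigenvalue of this matrix is $a(t)(1-\theta(t))$ and all others equal $a(t)$. Thus $D^2\eta$ is $p$-positive for every integer $p$ with $\beta\leq p\leq n-1$. In particular, $\F_{i,\eta}$ is monotone.

If $m=1$, we choose $\rho$ such that $\theta(0)=\beta\rho>1$. Then $D^2\eta$ is not everywhere $1$-positive, and $\F_{n-1,\eta}$ is not log-concave by Theorem \ref{thm:CHS}. From now on, let $m\geq2$. Then $\beta<m$.

Choose a subspace $E$ of dimension $m+1$ containing $\bar e$ and a unit vector $v\in E^\perp$. Let $J=[-v,v]$ and let $M$ be the unit ball of $E^\perp\cap v^\perp$, which has dimension $j-2$. We write $h_J=h(J,\cdot)$. On the span of $1$, $\eta$, and $h_J$, we consider the forms
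\begin{eqnarray*}
R(f,g)&=&V(f,g,M[j-2],J,B[m-1]),\\
Q_\nu(f,g)&=&V(f,g,M[j-2],\eta+\nu h_J,B[m-1]),\qquad\nu\geq0,
\end{eqnarray*}
so that $Q_\nu=Q_0+\nu R$. By (\ref{projection}), $R(f,g)$ is a fixed positive multiple of $V^E(f,g,1[m-1])$. Since $h_J$ vanishes on $E$, we have $R(h_J,\cdot)=0$. The symmetry of $V$ now gives, for every $\nu\geq0$,
\begin{equation} \label{pencil}
Q_\nu(h_J,\cdot)=R(\eta,\cdot),\qquad Q_\nu(h_J,h_J)=0.
\end{equation}
Thus the test function $h_J$ determines the same linear functional for all the forms $Q_\nu$.

We claim that, for $\rho$ close to $1$,
\begin{equation} \label{signs}
R(\eta,1)>0\qquad\mbox{and}\qquad R(\eta,\eta)<0.
\end{equation}
Formula (\ref{hesseta}) also holds for the restriction of $\eta$ to the $m$-dimensional sphere $S^{n-1}\cap E$. On this sphere,
\[
\D(D^2\eta,I[m-1])=\frac{a\,(m-\theta)}m,\qquad\D(D^2\eta,D^2\eta,I[m-2])=\frac{a^2(m-2\theta)}m.
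\]
We apply (\ref{Vdisc}) in $E$ with $f_0=1$. Since $\theta\leq\beta<m$, the first inequality in (\ref{signs}) follows. Moreover, $R(\eta,\eta)$ is a positive multiple of
\[
\Lambda(\rho)=\int_{-1}^1a^2\,(m-2\theta)\,(1-t^2)^{(m-2)/2}\,dt.
\]
To the integrand we add
\[
\frac{d}{dt}\Bigl(t\,a^2(1-t^2)^{m/2}\Bigr)=a^2\bigl(1-(m+1)t^2+2\theta t^2\bigr)(1-t^2)^{(m-2)/2},
\]
which has integral zero. This gives
\[
\Lambda(\rho)=\int_{-1}^1a^2\,(m+1-2\theta)\,(1-t^2)^{m/2}\,dt.
\]
Here $a^2(1-t^2)^{m/2}\leq(1-t^2)^{m/2-\beta}=(1-t^2)^{-3/4}$. By d	ominated convergence,
\[
\lim_{\rho\to1}\Lambda(\rho)=(m+1-2\beta)\int_{-1}^1(1-t^2)^{-3/4}\,dt<0.
\]
This proves the claim, and we fix $\rho$ such that (\ref{signs}) holds.

The function $f=1-\frac{R(\eta,1)}{R(\eta,\eta)}\,\eta$ satisfies
\[
R(\eta,f)=0,\qquad R(f,f)=R(1,1)-\frac{R(\eta,1)^2}{R(\eta,\eta)}>0.
\]
Fix $\nu>0$ so large that $Q_\nu(f,f)>0$. By (\ref{pencil}), $f$ lies in the kernel of the non-zero functional $Q_\nu(h_J,\cdot)$. Lemma \ref{lem:common} therefore shows that $Q_\nu$ is not hyperbolic. In other words, the Gram matrix of $1,\eta,h_J$ with respect to $Q_\nu$ has at least two positive eigenvalues.

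By the continuity of mixed volumes, this remains true when $J$ and $M$ are replaced everywhere by sufficiently close origin-symmetric ellipsoids $J'$ and $M'$ with interior points. Put
\[
\zeta=\eta+\nu\,h(J',\cdot).
\]
This function is smooth and even, and $D^2\zeta-D^2\eta$ is positive definite. As both $n-i$ and $m$ exceed $\beta$, the functionals $\F_{i,\zeta}$ and $\F_{j,\zeta}$ are monotone by Theorem \ref{thm:CHS}. On the other hand, the form
\[
Q'(f,g)=V(f,g,M'[j-2],\zeta,B[m-1])
\]
is positive definite on a two-dimensional space of smooth even functions. Choose $g\neq0$ in this space such that $Q'(g,h(M',\cdot))=0$. For small $|t|$, the function $h(M',\cdot)+tg$ is the support function of an origin-symmetric body $K_t$, and
\[
\F_{j,\zeta}(K_t)=\F_{j,\zeta}(M')+\binom j2Q'(g,g)\,t^2+O(|t|^3).
\]
Since $M'=\frac12K_t+\frac12K_{-t}$, inequality (\ref{notquasi}) holds with $K=K_t$ and $L=K_{-t}$ for all sufficiently small $t>0$. Hence $\F_{j,\zeta}$ is not log-concave. This also proves the last statement of the theorem, because (b) fails for $i=j\leq n-2$. \eop

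\begin{small}
\begin{thebibliography}{99}

\bibitem{AW} J.~Abardia and T.~Wannerer, \emph{Aleksandrov--Fenchel inequalities for unitary valuations of degree 2 and 3}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 1767--1791.

\bibitem{Aleksandrov} A.D.~Aleksandrov, \emph{Zur Theorie der gemischten Volumina von konvexen K\"orpern IV}, Mat. Sb. (N.S.) {\bf 3} (1938), 227--251.

\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant, \emph{Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids}, Proc. Amer. Math. Soc. {\bf 152} (2024), 1969--1981.

\bibitem{BPSW} A.~Berg, L.~Parapatits, F.E.~Schuster, and M.~Weberndorfer, \emph{Log-concavity properties of Minkowski valuations}, Trans. Amer. Math. Soc. {\bf 370} (2018), 5245--5277.

\bibitem{Berg} C.~Berg, \emph{Corps convexes et potentiels sph\'eriques}, Mat.-Fys. Medd. Danske Vid. Selsk. {\bf 37} (1969), no.~6.

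\bibitem{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) {\bf 192} (2020), 821--891.

\bibitem{BO} L.~Brauner and O.~Ortega-Moreno, \emph{Hyperbolicity beyond convexity in the Alexandrov--Fenchel inequality}, arXiv:2610.08746.

\bibitem{BOS} L.~Brauner, O.~Ortega-Moreno, and F.E.~Schuster, \emph{Radon transforms of projection functions and Aleksandrov--Fenchel inequalities}, arXiv:2610.18268.

\bibitem{CHS2014} A.~Colesanti, D.~Hug, and E.~Saor\'in G\'omez, \emph{A characterization of some mixed volumes via the Brunn--Minkowski inequality}, J. Geom. Anal. {\bf 24} (2014), 1064--1091.

\bibitem{CHS2017} A.~Colesanti, D.~Hug, and E.~Saor\'in G\'omez, \emph{Monotonicity and concavity of integral functionals involving area measures of convex bodies}, Commun. Contemp. Math. {\bf 19} (2017), 1650033.

\bibitem{GW} P.~Goodey and W.~Weil, \emph{Sums of sections, surface area measures, and the general Minkowski problem}, J. Differential Geom. {\bf 97} (2014), 477--514.

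\bibitem{GMTZ} P.~Guan, X.-N.~Ma, N.~Trudinger, and X.~Zhu, \emph{A form of Alexandrov--Fenchel inequality}, Pure Appl. Math. Q. {\bf 6} (2010), 999--1012.

\bibitem{HL} F.R.~Harvey and H.B.~Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. {\bf 62} (2013), 149--169.

\bibitem{HJ} R.A.~Horn and C.R.~Johnson, \emph{Matrix Analysis}, second ed., Cambridge University Press, Cambridge, 2013.

\bibitem{McMullen} P.~McMullen, \emph{Monotone translation invariant valuations on convex bodies}, Arch. Math. {\bf 55} (1990), 595--598.

\bibitem{RSW} J.~Ross, H.~S\"uss, and T.~Wannerer, \emph{Dually Lorentzian polynomials}, arXiv:2304.08399.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded ed., Cambridge University Press, Cambridge, 2014.

\bibitem{SvH} Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. {\bf 147} (2019), 5385--5402.

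\end{thebibliography}
\end{small}

\end{document}
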